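\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{graphicx}

\title{Predicate Transformers and\\ Differential Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Full Completeness and Fixed Points}
\institute{}

\newcommand\Pow{\mathcal{P}}
\newcommand\Nat{\mathbb{N}}
\newcommand\Id{\mathbf{Id}}
\newcommand\compl[1]{\overline{#1}}
\newcommand\up{{\uparrow}}
\newcommand\tensor{\otimes}
\newcommand\with{\mathbin{\&}}
\newcommand\Par{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand\lin{\multimap}
\newcommand\oc{{!}}
\newcommand\wn{{?}}
\newcommand\bone{\mathbf{1}}
\newcommand\bzero{\mathbf{0}}
\newcommand\magic{\mathsf{magic}}
\newcommand\abort{\mathsf{abort}}
\newcommand\sitem[1]{\item[\textit{(#1)}]}
\newcommand\sit[1]{\textit{(#1)}}

\begin{document}
\maketitle

\begin{abstract}
  Hyvernat showed that monotonic predicate transformers model full linear
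  logic: every proof denotes a seed, that is, a set $x$ of states with
  $x\subseteq P(x)$.

  We prove a converse for all the connectives. A set is a seed under every
  valuation of the atoms iff it is a union of interpretations of proofs in
  differential linear logic with mix. Two fixed valuations suffice for this,
  and one never does. The result extends to second-order formulas without
  existential quantifiers, and fails with a single one. We also answer
  Hyvernat's question about the equation $x=P(x)$, by determining the largest
  class of predicate transformers for which all proofs satisfy it.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Hyvernat's \emph{interfaces} (\cite{PT}) refine the relational model of linear
logic (\cite{LL}) with a notion coming from program specification. A
formula~$F$ denotes a set of states with a predicate transformer~$P_F$, and the
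main theorem of~\cite{PT} is soundness: the interpretation of a proof is a
\emph{seed}, $\pi^*\subseteq P_F(\pi^*)$. Hyvernat later extended this to the
differential $\lambda$-calculus (\cite{IS}) and to second order (\cite{PhD}).

Two questions are left by~\cite{PT}. The first is which seeds come from proofs.
It is observed there that co-dereliction is a seed, which rules out
completeness for pure linear logic. We show that the rules of differential
linear logic (\cite{diffnet,DiLL}) and mix are all that is missing: the seeds
common to all valuations of the atoms are exactly the unions of interpretations
of proofs using these rules (Theorem~\ref{thm:complete}). Units, additives and
exponentials are all included. No dinaturality or invariance condition is
imposed; it is enough to be a seed for two fixed valuations, and this number is
optimal. The statement survives universal quantifiers, but not existential ones
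(Theorem~\ref{thm:second}).

The second question, stated as open in \cite[Sect.~7]{PT}, is to find a class
of predicate transformers for which seeds can be replaced by fixed points. We
give a necessary and sufficient condition on the atoms for soundness to hold in
the form $\pi^*=P_F(\pi^*)$ (Theorem~\ref{thm:exact}). If arbitrary fixed
points must also compose, only permutations remain
(Proposition~\ref{prop:compose}).

Full completeness is known in several other models: for multiplicative logic
with mix (\cite{AJ,Loader,Tan,SS}, and see \cite{TAH,DHPP} for recent work),
for the multiplicative additive fragment (\cite{AM,BHS}), and for propositional
linear logic in asynchronous games (\cite{Mellies}). We know of no such result
for interfaces. The closest to ours is Loader's theorem on totality spaces
(\cite{Loader}), since one state of an interface is a non-uniform totality
space in the sense of~\cite{EJ}. Refuting a cyclic net by a suitable choice of
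atoms is also a known method (\cite{AJ,Loader,Retore,SK}); for differential
nets, Pagani showed that finiteness spaces detect only a weaker, ``visible''
acyclicity (\cite{Pagani}). Here the nets must first be extracted from an
arbitrary set of states, and this is done by letting the specification move
the states around.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interfaces and Families}

We write $\compl x$ for the complement of $x$, and $\langle r\rangle x$ for the
direct image of $x$ along a relation $r$. The next definition is
from~\cite{PT}.

\begin{definition}
  An \emph{interface} $X$ is a set $|X|$ of \emph{states} with a monotonic map
  $P_X:\Pow(|X|)\to\Pow(|X|)$, its \emph{specification}. A set $x$ is a
  \emph{seed} if $x\subseteq P_X(x)$, and a \emph{fixed point} if $x=P_X(x)$.
  The connectives are:
  \begin{itemize}
  \item $|X^\bot|=|X|$ and $P_{X^\bot}(x)=\compl{P_X(\compl x)}$;
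  \item $|X\tensor Y|=|X|\times|Y|$ and
    $P_{X\tensor Y}(r)=\bigcup_{x\times y\subseteq r}P_X(x)\times P_Y(y)$;
  \item $|X\with Y|=|X|+|Y|$ and $P_{X\with Y}(x+y)=P_X(x)+P_Y(y)$;
  \item $|\oc X|$ is the set of finite multisets over $|X|$, and
    $[a_1,\dots,a_n]\in P_{\oc X}(U)$ iff there are sets $x_i$ with
    $a_i\in P_X(x_i)$ and $\{[b_1,\dots,b_n]\mid b_i\in x_i\}\subseteq U$;
  \item $\bone=\bot=(\{*\},\Id)$ and $\bzero=\top=(\emptyset,\Id)$.
  \end{itemize}
  The duals of $\tensor,\with,\oc$ are $\Par,\oplus,\wn$, and $X\lin Y$ is
  $X^\bot\Par Y$. One has $X\oplus Y=X\with Y$.
\end{definition}

It is convenient to look at a specification one state at a time.

\begin{definition}
  A \emph{family} on a set $S$ is an upward closed subset of $\Pow(S)$. The
  family of a state $a$ of $X$ is $N_X(a)=\{x\mid a\in P_X(x)\}$. For families
  $M,M'$ and a function $f$, put
  \begin{itemize}
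  \item $M^\bot=\{y\mid \compl y\notin M\}
    =\{y\mid y\text{ meets every }x\in M\}$;
  \item $M\tensor M'=\{r\mid x\times x'\subseteq r\text{ for some }x\in M,\
    x'\in M'\}$;
  \item $M\Par M'=(M^\bot\tensor M'^\bot)^\bot$ and
    $f_*M=\{y\mid f^{-1}(y)\in M\}$.
  \end{itemize}
\end{definition}
Giving a specification amounts to choosing a family for each state, with no
constraint. We have $M^{\bot\bot}=M$, $N_{X^\bot}(a)=N_X(a)^\bot$ and
$N_{X\tensor Y}(a,b)=N_X(a)\tensor N_Y(b)$. Unfolding the definitions gives
\begin{equation}\label{eq:par}
  r\in M\Par M'\quad\Leftrightarrow\quad
  \langle r\rangle y\in M'\text{ for all }y\in M^\bot .
\end{equation}
We write $\up x$ for the family of supersets of $x$, $\magic$ for
$\up\emptyset$, and $\abort$ for its dual, the empty family. Note that
$\up\{c\}$ is self-dual.

\begin{lemma}\label{lem:push}
  \sit{i} $(f_*M)^\bot=f_*(M^\bot)$;
  \sit{ii} $(f\times g)_*(M\tensor M')=f_*M\tensor g_*M'$, and likewise
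  for~$\Par$;
  \sit{iii} $M\tensor M'\subseteq M\Par M'$.
\end{lemma}
\begin{proof}
  Inverse images commute with complements, whence \sit{i}. If
  $x\times x'\subseteq(f\times g)^{-1}(r)$ then $f(x)\times g(x')\subseteq r$,
  and $x\in M$ implies $f(x)\in f_*M$. Conversely, $y\times y'\subseteq r$
  implies $f^{-1}(y)\times g^{-1}(y')\subseteq(f\times g)^{-1}(r)$. This gives
  \sit{ii}, the case of $\Par$ following by duality. For \sit{iii}, if $x$
  meets $y$ and $x'$ meets $y'$, then $x\times x'$ meets $y\times y'$. \qed
\end{proof}

\begin{definition}
  A function $f:|X|\to|Y|$ is \emph{tight} if $N_Y(f(a))=f_*N_X(a)$ for
  all~$a$; equivalently, if $P_X\circ f^{-1}=f^{-1}\circ P_Y$.
\end{definition}
These are the bounded morphisms of neighbourhood semantics.

\begin{lemma}\label{lem:tight}
  \leavevmode
  \begin{itemize}
  \sitem{i} Tight maps are closed under composition, $\tensor$ and $\Par$. A
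    tight map from $X$ to $Y$ is also tight from $X^\bot$ to $Y^\bot$.
  \sitem{ii} The inverse image of a seed (a fixed point) under a tight map is a
    seed (a fixed point). The graph of a tight map is a seed of $X\lin Y$.
  \sitem{iii} The injections into $X\with Y$ are tight, and so are the maps
    $*\mapsto[\,]$, $a\mapsto[a]$ and $(l,l')\mapsto l+l'$ from $\bone$, $X$
    and $\oc X\tensor\oc X$ to $\oc X$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Point \sit{i} follows from Lemma~\ref{lem:push}, and \sit{ii} from the
  definition and~(\ref{eq:par}). For \sit{iii}, the case of injections is the
  definition of $\with$. The definition of $\oc$ says that
  $N_{\oc X}([a_1,\dots,a_n])=e_*\big(N_X(a_1)\tensor\dots\tensor
  N_X(a_n)\big)$, where $e$ sends a tuple to its multiset. The other three
  cases follow by Lemma~\ref{lem:push}\,\sit{ii}. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
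\section{Differential Proofs and Seeds}

Formulas are built from countably many atoms and their negations with all the
connectives above. A \emph{valuation} gives an interface to each
atom,\footnote{We assume its state space non-empty; an empty atom is just the
constant $\bzero$.} and hence to each formula. A sequent is read as the $\Par$
of its formulas.

A \emph{linear proof} $\pi$ is a proof in the sequent calculus of linear logic,
with axioms $\vdash A,A^\bot$ for all formulas $A$. It has its usual relational
interpretation~$\pi^*$, which depends only on the state spaces. Axioms give the
diagonal, cut is composition, and the $\tensor$ rule is a product. The rules
for $\bone$, $\bot$ and $\Par$ only insert $*$ or rebracket. The $\oplus$ rules
apply an injection, the $\with$ rule takes the union of its injected premises,
and the $\top$ rule gives $\emptyset$. Weakening inserts $[\,]$, dereliction
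applies $a\mapsto[a]$, and contraction adds two multisets. Promotion gives the
states $(\sum_i\gamma_i,[a_1,\dots,a_n])$, where $n\geq0$ and each
$(\gamma_i,a_i)$ is in the interpretation of the premise.

A \emph{differential proof} may also use the following rules:
\begin{itemize}
\item \emph{zero}: $\vdash\Gamma$ without premise, interpreted by $\emptyset$;
\item \emph{sum}: $\vdash\Gamma$ from two proofs of $\vdash\Gamma$, interpreted
  by union;
\item \emph{mix}: $\vdash\Gamma,\Delta$ from $\vdash\Gamma$ and $\vdash\Delta$,
  interpreted by product; and its nullary form, which proves the empty sequent
  and is interpreted by $\{*\}$;
\item \emph{co-weakening}: $\vdash\oc A$, interpreted by $\{[\,]\}$;
\item \emph{co-dereliction}: $\vdash\Gamma,\oc A$ from $\vdash\Gamma,A$, by
  applying $a\mapsto[a]$;
\item \emph{co-contraction}: $\vdash\Gamma,\Delta,\oc A$ from
  $\vdash\Gamma,\oc A$ and $\vdash\Delta,\oc A$, by taking the product and
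  adding the two multisets.
\end{itemize}

\begin{proposition}\label{prop:sound}
  If $\pi$ is a differential proof of $F$, then $\pi^*$ is a seed of $F$ for
  every valuation.
\end{proposition}
\begin{proof}
  That each linear rule sends seeds to seeds is proved in
  \cite[Sects.~4, 6, 7]{PT}. Seeds are closed under unions, and mix is
  Lemma~\ref{lem:push}\,\sit{iii}. The last three rules are, semantically, cuts
  against graphs of the maps in Lemma~\ref{lem:tight}\,\sit{iii}, preceded by a
  $\bone$ or $\tensor$ rule where needed. \qed
\end{proof}

A \emph{renaming} $f$ from one valuation to another consists of an arbitrary
function between the two state spaces of each atom. It acts on the states of
every formula, $p\mapsto f\cdot p$. Each clause above is preserved by this
action, so induction on proofs gives:

\begin{lemma}\label{lem:rename}
  A renaming maps the interpretation of a differential proof in the first
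  valuation into its interpretation in the second.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shapes and Nets}

A state chooses a side of each additive and a number of copies for each
exponential. What remains is multiplicative. This is the familiar
correspondence between relational points and differential nets (see for
example~\cite{dC}); we need the fact that it respects specifications.

\begin{definition}
  The \emph{shapes} $s$ of a formula $F$ are defined inductively, each with a
  multiplicative formula $T_s$ and a map $q_s:|T_s|\to|F|$.
  \begin{itemize}
  \item A literal, $\bone$ or $\bot$ has one shape, with $T_s=F$ and $q_s$ the
    identity. The constants $\bzero$ and $\top$ have none.
  \item A shape of $A\tensor B$ is a pair $(s,t)$ of shapes of $A$ and $B$,
    with $T_s\tensor T_t$ and $q_s\times q_t$. Likewise for $\Par$.
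  \item A shape of $A_1\oplus A_2$ or $A_1\with A_2$ is a pair $(i,s)$, where
    $s$ is a shape of $A_i$, with $T_s$ and $u\mapsto(i,q_s(u))$.
  \item A shape of $\oc A$ is either $\varepsilon$, with $\bone$ and
    $*\mapsto[\,]$; or $[s]$ for a shape $s$ of $A$, with $T_s$ and
    $u\mapsto[q_s(u)]$; or $s+t$ for shapes $s,t$ of $\oc A$, with
    $T_s\tensor T_t$ and $(u,v)\mapsto q_s(u)+q_t(v)$. Likewise for $\wn A$,
    using $\bot$ and $\Par$.
  \end{itemize}
\end{definition}
Shapes do not depend on the valuation, and the maps $q_s$ commute with
renamings. By induction and Lemma~\ref{lem:tight}:

\begin{lemma}\label{lem:shape}
  Every $q_s$ is tight, and every state of $F$ is in the image of some~$q_s$.
\end{lemma}

The \emph{leaves} of a multiplicative formula $T$ are its occurrences of
literals; units do not count. A leaf is \emph{positive} if it is an atom and
\emph{negative} otherwise. A state $u$ of $T$ is a tuple $(u_i)$ indexed by the
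leaves. The \emph{label} of leaf $i$ in $u$ is $(X,u_i)$, where $X$ is the atom
of that leaf.

\begin{definition}
  A \emph{linking} $\ell$ on $T$ is a partition of its leaves into pairs of
  dual literals, called links. Put
  $\Delta_\ell=\{u\mid u_i=u_j\text{ for all links }\{i,j\}\}$.

  Add one edge per link to the syntax tree of $T$. A \emph{switching cycle} is
  a simple cycle of this graph which does not use both premise edges of any
  $\Par$. The linking is \emph{correct} if there is no switching cycle.

  A \emph{net} of $F$ is a shape $s$ with a correct linking $\ell$ on $T_s$.
  Its interpretation is~$q_s(\Delta_\ell)$.
\end{definition}
This is the criterion of Danos and Regnier (\cite{DR}) without connectedness.
We use the sequentialization theorem of Fleury and Retor\'e (\cite{mix}):
\emph{a correct linking on a unit-free formula $T$ is the set of axioms of a
cut-free proof of $\vdash T$, made of atomic axioms, $\tensor$, $\Par$ and
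binary mix.} The interpretation of that proof is $\Delta_\ell$.

\begin{lemma}\label{lem:seq}
  For each net $(s,\ell)$ of $F$ there is a differential proof $\pi$ of $F$,
  without cut or promotion, such that $\pi^*=q_s(\Delta_\ell)$.
\end{lemma}
\begin{proof}
  First we sequentialize $\ell$ on $T_s$. Replace each unit by $Z\Par Z^\bot$,
  for a new atom $Z$, and link these two leaves. This creates no switching
  cycle, so the theorem applies. In the resulting proof, $Z$ and $Z^\bot$ stay
  together from their axiom to their $\Par$ rule. Replace the pair by the unit,
  drop that $\Par$ rule, and replace the axiom by a proof of $\vdash\bone$, or
  of $\vdash\bot$ from the empty sequent.

  Now let $s_i$ be a shape of $A_i$, and let $\rho$ be a cut-free
  multiplicative proof of $\vdash T_{s_1},\dots,T_{s_k}$ with mix and atomic
  axioms. We build a proof of $\vdash A_1,\dots,A_k$ with interpretation
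  $(q_{s_1}\times\dots\times q_{s_k})(\rho^*)$, by induction on $\rho$ and then
  on the total size of the shapes.

  If some $s_i$ is $(j,t)$ or $[t]$, apply the induction hypothesis with $t$ in
  its place. Conclude with a $\oplus$ rule, a $\with$ rule whose other premise
  is zero, a dereliction, or a co-dereliction. Otherwise the main connective of
  each $T_{s_i}$ comes from the outer constructor of $s_i$, and we copy the
  last rule of $\rho$. When its principal formula comes from an exponential,
  the rules $\bone$, $\tensor$, $\bot$, $\Par$ become respectively
  co-weakening, co-contraction, weakening and contraction. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiplicative Seeds}

Let $T$ be multiplicative. Given a family $M_i$ for each leaf $i$, write $T(M)$
for the family obtained by combining them along $T$, with $\up\{*\}$ for the
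units. Thus $N_T(u)=T(M)$, where $M_i$ is $N_X(u_i)$ at a leaf $X$ and
$N_X(u_i)^\bot$ at a leaf~$X^\bot$.

\begin{lemma}\label{lem:paths}
  Let $(i_1,j_1),\dots,(i_n,j_n)$, with $n\geq0$, be pairs of distinct leaves.
  Suppose that the paths from $i_k$ to $j_k$ in the syntax tree are pairwise
  vertex-disjoint, and that the least common ancestor of each pair is a
  $\tensor$. Let $Y_k\in(M_{i_k}\tensor M_{j_k})^\bot$, and let
  $y_i\in M_i^\bot$ for the remaining leaves. Then every $R\in T(M)$ meets
  $\prod_kY_k\times\prod_iy_i$.
\end{lemma}
\begin{proof}
  For a subformula occurrence $H$, let $W_H$ be the product of those $Y_k$ and
  $y_i$ all of whose leaves lie in $H$. Say that a path \emph{leaves} $H$ if
  exactly one of its ends is in $H$. Such a path contains the root of $H$ and
  its parent, so there is at most one. We show by induction on $H$:
  \begin{itemize}
  \item if no path leaves $H$, then $W_H\in H(M)^\bot$;
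  \item if a path leaves $H$ from leaf $i$, then $y\times W_H\in H(M)^\bot$ for
    all $y\in M_i^\bot$.
  \end{itemize}
  This is clear for literals and units. Let $H$ have immediate subformulas
  $H_1,H_2$. By Lemma~\ref{lem:push}\,\sit{iii}, whatever the connective,
  $H(M)^\bot$ contains the product of a member of $H_1(M)^\bot$ with a member
  of $H_2(M)^\bot$. This settles the case where at most one of $H_1,H_2$ is
  left by a path.

  If both are, the two paths share the root of $H$. They are thus the same
  path, say from $i_k$ in $H_1$ to $j_k$ in $H_2$. Hence $H=H_1\tensor H_2$ and
  $W_H=Y_k\times W_{H_1}\times W_{H_2}$. Take $z_1\in H_1(M)$ and
  $z_2\in H_2(M)$, and put
  \[ z'_e=\{c\mid z_e\text{ meets }\{c\}\times W_{H_e}\}\qquad(e=1,2). \]
  By the induction hypothesis $z'_1$ meets every member of $M_{i_k}^\bot$, so
  $z'_1\in M_{i_k}$. Likewise $z'_2\in M_{j_k}$. Therefore $Y_k$ meets
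  $z'_1\times z'_2$, and $W_H$ meets $z_1\times z_2$. \qed
\end{proof}

For the rest of this section all atoms have state space $\Nat$.

\begin{definition}
  The \emph{test families} are the families $\up D$, for $D\subseteq\Nat$ with
  at most two elements, and their duals. A \emph{table} is a function from a
  finite set of labels to test families.

  A set $R\subseteq|T|$ \emph{passes the tests} if $R\in T(M)$ for every
  $u\in R$ and every table $t$ defined on the labels of $u$. Here $M_i$ is
  $t(X,u_i)$ at a leaf $X$, and $t(X,u_i)^\bot$ at a leaf $X^\bot$.
\end{definition}

\begin{proposition}\label{prop:core}
  If $R$ passes the tests, it is a union of sets $\Delta_\ell$ with $\ell$
  correct.
\end{proposition}
\begin{proof}
  \emph{Step 1: $R$ is closed under renaming.} Let $u\in R$, let $f$ be a
  renaming, and use the table $t(X,a)=\up\{f_X(a)\}$. These families are
  self-dual. By Lemma~\ref{lem:paths} with $n=0$, the set $R$ meets
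  $\{f\cdot u\}$.

  \smallskip\noindent
  \emph{Step 2: choosing a state.} The \emph{blocks} of a state are the classes
  of leaves with equal label. Fix $v\in R$. Among the states of $R$ whose
  blocks refine those of $v$, let $u$ have the largest number of blocks. We
  will show that the blocks of $u$ form a correct linking $\ell$. This
  suffices: then $v\in\Delta_\ell$, and $\Delta_\ell\subseteq R$ by Step~1.

  Choose pairwise disjoint two-element sets $D_B\subseteq\Nat$, one for each
  block $B$ of~$u$, and write $D_i=D_B$ for $i\in B$. The blocks of any
  $w\in\prod_iD_i$ refine those of $u$. By the choice of $u$,
  \begin{equation}\label{eq:const}
    \text{every }w\in R\cap\textstyle\prod_iD_i
    \text{ is constant on each block of }u.
  \end{equation}
  A table for $u$ may prescribe $M_i$ freely for one leaf $i$ of each block.
  The other leaves of that block then get the same family or its dual,
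  according to their sign. Unless stated otherwise we prescribe $\up D_i$. Note
  that $D_i$ belongs to both $\up D_i$ and $(\up D_i)^\bot$.

  \smallskip\noindent
  \emph{Step 3: the blocks form a linking.} Suppose a block contains two leaves
  $i\neq j$ of the same sign. Take $M_i=M_j=\up D_i$, and write $D_i=\{c,d\}$.
  Apply Lemma~\ref{lem:paths} with $n=0$, $y_i=\{c\}$, $y_j=\{d\}$ and
  $y_k=D_k$ elsewhere. We get a state of $R$ contradicting~(\ref{eq:const}).

  Suppose a block is a single leaf $i$. Take $M_i=\abort$. The same lemma, with
  $y_i=\emptyset$ and $y_k=D_k$ elsewhere, says that $R$ meets the empty set.
  So each block has exactly one positive and one negative leaf.

  \smallskip\noindent
  \emph{Step 4: this linking is correct.} Suppose there is a switching cycle.
  It alternates between links and vertex-disjoint paths of the syntax tree. So
  there are $n\geq1$ paths, from $i_k$ to $j_k$, with $j_k$ linked to $i_{k+1}$
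  (indices modulo~$n$). Each path uses both premises of the least common
  ancestor of its ends, which is therefore a $\tensor$.

  Prescribe $M_{j_k}=\up D_{j_k}$, so that $M_{i_k}=(\up D_{i_k})^\bot$. We
  have $D_{j_k}=D_{i_{k+1}}$. Choose bijections $\varphi_k:D_{i_k}\to D_{j_k}$
  such that $\varphi_n\circ\dots\circ\varphi_1$ exchanges the two elements of
  $D_{i_1}$, and let $Y_k$ be the graph of $\varphi_k$. If $x\in M_{i_k}$ and
  $x'\in M_{j_k}$, then $x$ meets $D_{i_k}$ and $x'$ contains $D_{j_k}$, so
  $Y_k$ meets $x\times x'$. Thus $Y_k\in(M_{i_k}\tensor M_{j_k})^\bot$.

  Lemma~\ref{lem:paths}, with $y_i=D_i$ at the remaining leaves, gives
  $w\in R\cap\prod_iD_i$ with $w_{j_k}=\varphi_k(w_{i_k})$ for all $k$.
  By~(\ref{eq:const}), $w_{j_k}=w_{i_{k+1}}$. So $w_{i_1}$ is fixed by
  $\varphi_n\circ\dots\circ\varphi_1$, a contradiction. \qed
\end{proof}

All the tests can be packed into two valuations on $\Nat$. The first,
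$\sigma$, is the successor: $N_X(a)=\up\{a+1\}$ for every atom. For the second,
$\tau$, enumerate the tables as $t_0,t_1,\dots$ and choose natural numbers
$k_0,k_1,\dots$ such that the finite sets
$\{(X,a+k_j)\mid(X,a)\in\mathrm{dom}\,t_j\}$ are pairwise disjoint. Put
$N_X(a+k_j)=t_j(X,a)$ on these sets, and $N_X(b)=\abort$ elsewhere.

\begin{lemma}\label{lem:two}
  If $R$ is a seed of $T$ for both $\sigma$ and $\tau$, it passes the tests.
\end{lemma}
\begin{proof}
  Let $u\in R$, and let $t_j$ be defined on its labels. Since $R$ is a seed for
  $\sigma$, Lemma~\ref{lem:paths} with $n=0$ shows that $R$ is closed under
  adding $1$ to all coordinates. So $u'=(u_i+k_j)_i$ is in $R$. Hence
  $R\in N_T(u')$ for $\tau$, and this family is the one that $t_j$ defines
  at~$u$. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform Seeds and Proofs}

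Give all atoms the state space $\Nat$. A subset of $|F|$ is a \emph{uniform
seed} if it is a seed for every choice of specifications on these state spaces.

\begin{theorem}\label{thm:complete}
  For every formula $F$ and every $r\subseteq|F|$, the following are
  equivalent:
  \begin{itemize}
  \sitem{i} $r$ is a uniform seed;
  \sitem{ii} $r$ is a seed for the two valuations $\sigma$ and $\tau$;
  \sitem{iii} $r$ is a union of interpretations of nets of $F$;
  \sitem{iv} $r$ is a union of interpretations of differential proofs of $F$.
  \end{itemize}
  The proofs in \sit{iv} can be taken without cut or promotion.
\end{theorem}
\begin{proof}
  \sit{i}$\Rightarrow$\sit{ii} is trivial. Assume \sit{ii}. By
  Lemmas~\ref{lem:shape} and~\ref{lem:tight}, each $q_s^{-1}(r)$ is a seed of
  $T_s$ for $\sigma$ and $\tau$. By Lemma~\ref{lem:two} and
  Proposition~\ref{prop:core}, it is a union of sets $\Delta_\ell$ with $\ell$
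  correct. Since $r=\bigcup_sq_s(q_s^{-1}(r))$, we get \sit{iii}.
  Lemma~\ref{lem:seq} gives \sit{iii}$\Rightarrow$\sit{iv}, and
  Proposition~\ref{prop:sound} gives \sit{iv}$\Rightarrow$\sit{i}. \qed
\end{proof}

\begin{corollary}
  The lattice of uniform seeds of $F$ is isomorphic to the powerset of the set
  of interpretations of nets of $F$. If $F$ has no exponentials, each uniform
  seed is the interpretation of a single differential proof.
\end{corollary}
\begin{proof}
  Given a net $(s,\ell)$, take $u\in\Delta_\ell$ with distinct labels on
  distinct links. Then $q_s(\Delta_\ell)$ is the set of renamings of
  $p=q_s(u)$. Suppose $p=q_{s'}(u')$ with $u'\in\Delta_{\ell'}$. Each label
  occurs twice in $p$, hence twice in $u'$, so $q_{s'}(\Delta_{\ell'})$ is also
  the set of renamings of $p$. Thus each interpretation of a net has a state
  lying in no other one, and the first claim follows. Without exponentials
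  there are finitely many nets, and we use zero and sum. \qed
\end{proof}
For example, $X\tensor X\lin X\tensor X$ has four uniform seeds. Those of
$\oc X\lin\oc X$ are the restrictions of the identity to the multisets whose
size lies in a given subset of $\Nat$. There are uncountably many of them, so
infinite unions cannot be avoided in the theorem.

We will need the decomposition of a proof over arbitrary state spaces.

\begin{lemma}\label{lem:any}
  For any valuation, any differential proof $\pi$ of $F$ and any shape $s$ of
  $F$, the set $R=q_s^{-1}(\pi^*)$ is a union of sets $\Delta_\ell$ with $\ell$
  correct.
\end{lemma}
\begin{proof}
  Write $R^\Nat$ and $\Delta_\ell^\Nat$ for the corresponding sets over $\Nat$.
  For these, the claim was shown in the proof of Theorem~\ref{thm:complete}.
  Let $u\in R$, and take a renaming $f$ into $\Nat$ which is injective on the
  labels of $u$. By Lemma~\ref{lem:rename},
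  $f\cdot u\in\Delta_\ell^\Nat\subseteq R^\Nat$ for some correct $\ell$. Hence
  $u\in\Delta_\ell$. Every state of $\Delta_\ell$ is a renaming of a state of
  $\Delta_\ell^\Nat$, so $\Delta_\ell\subseteq R$ by the same lemma. \qed
\end{proof}

The number two in Theorem~\ref{thm:complete} cannot be lowered.

\begin{proposition}
  For every valuation, some formula has a seed which is not a union of
  interpretations of differential proofs.
\end{proposition}
\begin{proof}
  Let $X$ be an atom. If $P_X(|X|)=|X|$, then $|X|$ is a non-empty seed of~$X$.
  Otherwise $P_{X^\bot}(\emptyset)$ is a non-empty seed of $X^\bot$. A literal
  has no linking, so all its proofs have empty interpretation by
  Lemma~\ref{lem:any}. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Seeds and Fixed Points}

We now determine when the inclusion in Proposition~\ref{prop:sound} is an
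equality.

\begin{definition}
  An interface $X=(|X|,P)$ is \emph{exact} if:
  \begin{itemize}
  \sitem{a} $P(\emptyset)=\emptyset$ and $P(|X|)=|X|$;
  \sitem{b} every finite set of states has an enumeration $c_1,\dots,c_h$ for
    which there are sets $z_1\subseteq\dots\subseteq z_h$ with
    $c_i\in P(z_k)\Leftrightarrow i\leq k$;
  \sitem{c} whenever $[a_1,\dots,a_n]\neq[b_1,\dots,b_n]$, there is a set $z$
    with
    \[ \#\{i\mid a_i\in P(z)\}>\#\{j\mid b_j\in P(z)\}. \]
  \end{itemize}
\end{definition}

\begin{theorem}\label{thm:exact}
  For every valuation, the following are equivalent:
  \begin{itemize}
  \sitem{i} the interface of each atom is exact;
  \sitem{ii} $\pi^*=P_F(\pi^*)$ for every differential proof $\pi$ of every
    formula $F$;
  \sitem{iii} $\pi^*=P_F(\pi^*)$ for every linear proof $\pi$ of every formula
    $F$.
  \end{itemize}
\end{theorem}
\begin{proof}
  \sit{i}$\Rightarrow$\sit{ii}. Let $q_s(u)\in P_F(\pi^*)$, and put
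  $R=q_s^{-1}(\pi^*)$. By tightness $R\in N_{T_s}(u)=T_s(M)$; we must show
  $u\in R$. We will choose a member of $M_k^\bot$ for each leaf $k$, so that
  any $\Delta_\ell$ meeting their product contains $u$. This is enough, because
  $R$ meets that product (Lemma~\ref{lem:paths}) and is a union of sets
  $\Delta_\ell$ (Lemma~\ref{lem:any}).

  Treat each atom $X$ separately. Let $a_1,\dots,a_n$ be the values of $u$ at
  its negative leaves, and $b_1,\dots,b_m$ those at its positive leaves. We
  have to choose $x_i\in N_X(a_i)$ and $y_j\in N_X(b_j)^\bot$. By \sit{a},
  $|X|$ is always an allowed choice. If $\Delta_\ell$ meets the product, then
  $x_i$ meets $y_j$ whenever $i$ is linked to $j$.
  \begin{itemize}
  \item If $n\neq m$, there is no linking and any choice will do.
  \item If $n=m$ but the multisets differ, take $z$ from \sit{c}. Put $x_i=z$
    when $a_i\in P(z)$, put $y_j=\compl z$ when $b_j\notin P(z)$, and use $|X|$
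    otherwise. Each $i$ with $a_i\in P(z)$ would have to be linked to some $j$
    with $b_j\in P(z)$. There are too few of those, so no $\Delta_\ell$ meets
    the product.
  \item If the multisets are equal, apply \sit{b} to their underlying set, and
    let $z_0=\emptyset$. Put $x_i=z_k$ when $a_i=c_k$, and
    $y_j=\compl{z_{l-1}}$ when $b_j=c_l$. These sets meet only if $k\geq l$.
    Summing over all links, the total of the $k$ equals the total of the $l$.
    So $k=l$, that is $a_i=b_j$, on each link.
  \end{itemize}

  \smallskip\noindent
  \sit{ii}$\Rightarrow$\sit{iii} is trivial.

  \smallskip\noindent
  \sit{iii}$\Rightarrow$\sit{i}. Fix an atom $X$. Pull back the interpretation
  of the obvious proof of $\bone\oplus X$ along the second injection. By
  Lemma~\ref{lem:tight}, $\emptyset$ is a fixed point of $X$. The same holds
  for $X^\bot$, which gives \sit{a}.

  Let $T$ be the $\Par$ of $n\geq1$ copies of $X^\bot$ and $n$ copies of $X$.
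  For a permutation $\theta$ of $\{1,\dots,n\}$, let
  $\Delta_\theta=\{(a,b)\in|T|\mid a_i=b_{\theta(i)}\text{ for all }i\}$.

  \smallskip\noindent
  \emph{Claim:} for any non-empty set $\Theta=\{\theta_1,\dots,\theta_h\}$ of
  permutations, $R_\Theta=\bigcup_k\Delta_{\theta_k}$ is a fixed point of $T$.

  \noindent
  \emph{Proof of claim:} we simulate mix and sum by linear rules. Let $K$ be
  the tensor of $n$ copies of $\bot$. Let $B$ be the $\with$ of $h$ copies of
  $\bot$, with states $1,\dots,h$. Take $n$ axioms, add a $\bot$ to each, and
  apply $\tensor$ and $\Par$ rules. For each $\theta$ this gives a proof of
  $\vdash T,K$ with interpretation $\Delta_\theta$ (we omit the single state of
  $K$). The $\bot$ and $\with$ rules then give a proof of $\vdash T,K,B$ with
  interpretation $\bigcup_k\Delta_{\theta_k}\times\{k\}$. Applied to $h$ copies
  of one proof, the same rules add a further $B$ and multiply the
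  interpretation by $|B|$. Do this $h-1$ times, then derelict and contract all
  the copies of $B$. We obtain a linear proof $\pi$ of $\vdash T,K,\wn B$ such
  that
  \[ (u,[1,\dots,h])\in\pi^*\quad\Leftrightarrow\quad u\in R_\Theta . \]
  Formulas without atoms have the identity as specification
  (\cite[Sect.~7]{PT}), so the map $u\mapsto(u,[1,\dots,h])$ is tight.
  Lemma~\ref{lem:tight} proves the claim.

  \smallskip
  So if $(a,b)\notin R_\Theta$, then $R_\Theta\notin N_T(a,b)$. Since $T^\bot$
  is a tensor of literals, there are then $x_i\in N_X(a_i)$ and
  $y_j\in N_X(b_j)^\bot$ such that
  \begin{equation}\label{eq:nomatch}
    \text{no }\theta\in\Theta\text{ has }x_i\cap y_{\theta(i)}\neq\emptyset
    \text{ for all }i.
  \end{equation}

  For \sit{c}, let the multisets differ and let $\Theta$ consist of all
  permutations. By~(\ref{eq:nomatch}) and Hall's marriage theorem, there is a
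  set $I$ of indices such that $z=\bigcup_{i\in I}x_i$ meets $y_j$ for fewer
  than $\#I$ indices $j$. Now $a_i\in P(z)$ for $i\in I$, while $b_j\in P(z)$
  implies that $z$ meets $y_j$.

  For \sit{b}, a single state is handled by $z_1=|X|$. Otherwise let $a=b$ list
  $n\geq2$ distinct states, and let $\Theta$ consist of all permutations except
  the identity. Each $x_i$ meets $y_i$. By~(\ref{eq:nomatch}), the relation
  ``$i\neq j$ and $x_i$ meets $y_j$'' therefore has no cycle. Renumber so that
  $x_i\cap y_j=\emptyset$ for $i<j$, and put $z_k=x_1\cup\dots\cup x_k$. For
  $i\leq k$ we have $a_i\in P(z_k)$. For $i>k$ the set $z_k$ misses $y_i$, so
  $a_i\notin P(z_k)$. \qed
\end{proof}

\begin{corollary}
  Exact interfaces are closed under all the connectives. They form the largest
  class of interfaces over which all linear proofs denote fixed points.
\end{corollary}
\begin{proof}
  Let $G$ be a formula over exact atoms; we may assume $|G|\neq\emptyset$.
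  Substituting $G$ for the atoms of a linear proof gives a linear proof. So the
  valuation sending every atom to the interface $G$ satisfies \sit{iii}, and
  $G$ is exact. Maximality is \sit{iii}$\Rightarrow$\sit{i}. \qed
\end{proof}

This class is large. If $P\circ Q=\Id$ for some monotonic $Q$, then $P$ is
exact: \sit{a} follows by monotonicity, $z_k=Q(\{c_1,\dots,c_k\})$ gives
\sit{b}, and $z=Q(\{a\})$ gives \sit{c} when $a$ occurs more often in the first
multiset. Hence unfolding a specification into a tree makes it exact:

\begin{lemma}
  Every interface $X$ satisfying \sit{a} is the image of an exact interface
  under a surjective tight map.
\end{lemma}
\begin{proof}
  Take as states the non-empty finite sequences $w$ over $|X|$. If $w$ ends
  with $a$, give it the family $(b\mapsto wb)_*N_X(a)$. The map sending a
  sequence to its last element is tight. By \sit{a},
  $Q(A)=\{wb\mid w\in A,\ b\in|X|\}$ is a right inverse of the new
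  specification. \qed
\end{proof}

One may read the question of \cite{PT} more strictly, and ask that \emph{all}
fixed points of $X\lin Y$ be the morphisms of a category. Call $X$ a
\emph{permutation} if $P_X(x)=f^{-1}(x)$ for a bijection $f$ of $|X|$.

\begin{proposition}\label{prop:compose}
  Let $\mathcal C$ be a class of interfaces containing $\bone$ and closed under
  $\_^\bot$, $\tensor$ and $\with$. The fixed points of the interfaces
  $X\lin Y$, for $X,Y\in\mathcal C$, include the identities and are closed
  under composition iff every member of $\mathcal C$ is a permutation.
\end{proposition}
\begin{proof}
  For permutations $f$ and $g$, the fixed points are the relations $r$ with
  $(a,b)\in r\Leftrightarrow(f(a),g(b))\in r$. These include the identities and
  compose.

  Conversely, let $X\in\mathcal C$ and write $N$ for $N_X$.
  By~(\ref{eq:par}), the identity is a fixed point iff $N(a)\subseteq N(b)$
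  implies $a=b$. This also holds in $X\with\bone$, so no $N(a)$ is $\magic$ or
  $\abort$. Thus $|X|$ belongs to every $N(a)$ and every $N(a)^\bot$.

  The identity relation from $X\tensor X^\bot$ to $X\Par X^\bot$ is a seed, and
  we claim it is a fixed point. Suppose
  $N(a)\tensor N(b)^\bot\subseteq N(a')\Par N(b')^\bot$. For $x\in N(a)$ and
  $y\in N(a')^\bot$, the set $x\times|X|$ meets $y\times|X|$. So
  $N(a)\subseteq N(a')$ and $a=a'$. Symmetrically $b=b'$.

  The complement $D$ of the identity is a fixed point of
  $(X\lin X)^\bot=X\tensor X^\bot$. View it as an arrow from $\bone$ and
  compose with the relation above: $D$ is a fixed point of $X\Par X^\bot$. As
  $(a,a)\notin D$, there are $y\in N(a)^\bot$ and $x\in N(a)$ with $y\times x$
  contained in the identity. Since $x$ meets $y$, both are the same singleton
  $\{f(a)\}$. Hence $N(a)=\up\{f(a)\}$, so $P_X(x)=f^{-1}(x)$, and $f$ is
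  injective.

  By injectivity, the graph of $f$ and its converse are fixed points of
  $X\lin X$. So is their composite $E=\{(c,c)\mid c\in f(|X|)\}$. But
  $(f\times f)^{-1}(E)$ is the whole identity, so $f$ is surjective. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Second Order}

Uniformity is universal quantification over the atoms, and it is natural to ask
whether Theorem~\ref{thm:complete} holds for arbitrary quantifiers. We use the
most direct interpretation, and make no claim about the more elaborate one
of~\cite{PhD}. All atoms have state space $\Nat$. We put
$|\forall X.A|=|\exists X.A|=|A|$ and
\[ N_{\forall X.A}(p)=\bigcap N_A(p),\qquad
   N_{\exists X.A}(p)=\bigcup N_A(p), \]
where the specification of $X$ ranges over all specifications on $\Nat$.

The $\forall$ rule leaves the interpretation of a proof unchanged. For the
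$\exists$ rule with premise $\pi_1\vdash\Gamma,A[G/X]$, we put
$(\gamma,p)\in\pi^*$ iff $(\gamma,p[f])\in\pi_1^*$ for some~$f$. Here $f$ maps
the values standing at free occurrences of $X$ in $p$ to states of $G$, and
$p[f]$ is the result of applying it there.

\begin{lemma}
  Second-order differential proofs denote uniform seeds.
\end{lemma}
\begin{proof}
  For the $\forall$ rule use~(\ref{eq:par}): the families of the context do not
  depend on the quantified atom. For the $\exists$ rule, it suffices to show
  that the relation $e$ of all pairs $(p[f],p)$ is a seed of
  $A[G/X]\lin\exists X.A$. Fix $p$, $f$ and an injection $h:|G|\to\Nat$. Choose
  a specification with $N_X(a)=h_*N_G(f(a))$ wherever $f(a)$ is defined. Let
  $\hat h:|A[G/X]|\to|A|$ apply $h$ at the positions of $X$. By induction on
  $A$, using Lemma~\ref{lem:push} and the fact that $\hat h_*$ commutes with
  unions and intersections, $N_A(p)=\hat h_*N_{A[G/X]}(p[f])$. So
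  $x\in N_{A[G/X]}(p[f])$ implies $\hat h(x)\in N_{\exists X.A}(p)$. Finally
  $\hat h(x)\subseteq\langle e\rangle x$, because $\hat h(p')[h^{-1}]=p'$. \qed
\end{proof}

\begin{theorem}\label{thm:second}
  Let formulas be written with negation on atoms only.
  \begin{itemize}
  \sitem{i} If $\exists$ does not occur in $F$, the uniform seeds of $F$ are
    exactly the unions of interpretations of differential proofs. These can be
    taken without cut or promotion.
  \sitem{ii} The closed formula
    $F_0=(\forall X.\,X\lin X\tensor X)\tensor\exists Z.Z$ has a non-empty
    seed, closed under renaming, which is disjoint from the interpretation of
    every differential proof.
  \end{itemize}
\end{theorem}
\begin{proof}
  \sit{i}. Let a shape of $\forall X.A$ be a shape of $A[X'/X]$, with the same
  $T_s$ and~$q_s$. The atom $X'$ is new, and a different one is used each time
  this clause is applied in building a shape. For any specifications of the
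  free and the new atoms we have
  $N_{\forall X.A}(p)\subseteq N_{A[X'/X]}(p)$. The operations $\tensor$,
  $\Par$ and $f_*$ are monotonic, so the induction of Lemma~\ref{lem:shape}
  now gives
  \[ N_F(q_s(u))\subseteq(q_s)_*N_{T_s}(u). \]
  Hence, if $r$ is a uniform seed of $F$, each $q_s^{-1}(r)$ is a uniform seed
  of $T_s$. As before, $r$ is a union of sets $q_s(\Delta_\ell)$ with $\ell$
  correct. In Lemma~\ref{lem:seq}, treat a shape of $\forall X.A$ as we treated
  $(j,t)$ and $[t]$, concluding with a $\forall$ rule. Its side condition
  holds: the free atoms of the current sequent are free in $F$ or belong to
  quantifiers already treated, so $X'$ is not among them.

  \smallskip\noindent
  \sit{ii}. Let $r$ be the set of states $((a,(a,a)),b)$. For any family $M$ on
  $\Nat$, the full relation belongs to $M^\bot\Par(M\tensor M)$: the image of
  $x\in M$ contains $x\times x$. So the family of $(a,(a,a))$ in the first
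  factor of $F_0$ is non-empty. The family of $b$ in $\exists Z.Z$ is $\magic$.
  Hence $r\subseteq P_{F_0}(\emptyset)$, and $r$ is a seed.

  To see that no proof meets $r$, we use a counting invariant with values in
  $\mathbb Z\cup\{-\infty,+\infty\}$. Let $\alpha\tensor\beta$ and
  $\alpha\Par\beta$ both be the sum, except that opposite infinities give
  $-\infty$ for $\tensor$ and $+\infty$ for $\Par$. These operations are
  associative, commutative and monotonic, with unit $0$. Negation exchanges
  them, and
  \begin{equation}\label{eq:weight}
    \gamma\Par\alpha\geq0\quad\Leftrightarrow\quad-\gamma\leq\alpha .
  \end{equation}
  Assign a weight to each label, and extend this to states. Negated atoms take
  the opposite weight, units weigh $0$, and injections change nothing. Pairs
  are weighed by $\tensor$ or $\Par$ according to their connective, and
  multisets by $\tensor$ under $\oc$ and by $\Par$ under $\wn$. For $\forall X$
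  and $\exists X$, take the infimum and the supremum over all weights for the
  labels of $X$.

  We claim that every state in the interpretation of a proof has weight
  $\geq0$, for every assignment. The proof is by induction,
  using~(\ref{eq:weight}). Axiom and cut are reflexivity and transitivity of
  $\leq$. For the $\tensor$ rule, $-\gamma\leq\alpha$ and $-\delta\leq\beta$
  give $-(\gamma\Par\delta)\leq\alpha\tensor\beta$. Co-contraction is the same,
  and promotion is its $n$-ary form. Mix follows from monotonicity. For
  $\forall$, the weight of the context does not depend on the labels of $X$, so
  the inequality passes to the infimum. For $\exists$, the weight of $p[f]$ is
  the weight of $p$ when $(X,a)$ is given the weight of $f(a)$; it is thus at
  most the supremum. The remaining rules produce states of weight $0$, or
  preserve weights.

  If $(X,a)$ has finite weight $\alpha$, the state $(a,(a,a))$ of
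  $X\lin X\tensor X$ has weight $\alpha$. Its weight under $\forall X$ is
  therefore $-\infty$, and so is the weight of every state of $r$. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Conclusion}

The logic of interfaces is differential linear logic with mix. In terms of the
refinement calculus, where seeds of $A\lin B$ are forward data refinements,
Theorem~\ref{thm:complete} lists all the refinements between compound
specifications that hold whatever the atomic specifications are.

The specification $\magic$ has two roles. With its dual, it excludes unlinked
leaves in Proposition~\ref{prop:core}, and so enforces linearity. It also
absorbs every non-empty family under $\tensor$, and this is what breaks
completeness once it can be named, as $\exists Z.Z$. We leave open whether some
natural extension of the proof system is complete for all second-order
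formulas.

\end{document}
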